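\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\vac}{|0\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{{:}#1{:}}
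\newcommand{\ty}[2]{(\mathbf{#1},\mathbf{#2})}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\title[The large $\cN=4$ $\cW_\infty$ algebra]{Existence and uniqueness of the large $\cN=4$ $\cW_\infty$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this work we prove that the large $\cN=4$ $\cW_\infty$ algebra, with one supermultiplet for each integer spin, exists and is determined by the levels of its two $\fsl_2$ current algebras, as predicted by Beccaria, Candu and Gaberdiel. This holds outside a countable union of curves in the plane of levels. At the remaining non-degenerate levels, uniqueness holds for simple algebras generated in weight $3/2$. We reduce the problem to a presentation of a toroidal Lie superalgebra of type $\mathfrak{psl}(2|2)$, combined with the large level limit of the Wolf space cosets. No computer calculation is used.
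\end{abstract}

\maketitle

\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\section{Introduction}

Among the superconformal algebras found by physicists in the 1980s, the \emph{large $\cN=4$ algebra} \cite{STVP} stands out for having two commuting $\fsl_2$ current algebras with independent levels. Once its free fields are factored out \cite{GS}, it is generated by a Virasoro field, currents of levels $k_+$ and $k_-$, and four odd fields of weight $3/2$. It acts in the coset models attached to Wolf spaces \cite{ST,VP} (see \cite{KMP2} for a mathematical treatment). Interest in it revived when Gaberdiel and Gopakumar \cite{GG} proposed that the cosets
\begin{equation}\label{eq:cosetintro}
\cC(k,N)=\operatorname{Com}\big(\widehat{\fgl}_N,\,V^k(\fsl_{N+2})\otimes\cF\big)
\end{equation}
are holographically dual to a higher spin theory on $AdS_3$. Here $\cF$ is generated by $2N$ pairs of free fermions, and $(k_+,k_-)=(k,N)$. For $N\to\infty$, the symmetry algebra on either side of the duality has one $\cN=4$ supermultiplet for each spin $s=1,2,3,\dots$, so that its generating type is
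\begin{equation}\label{eq:typeintro}
\cW\big(1^7,(\tfrac32)^8,2^8,(\tfrac52)^8,3^8,\dots\big).
\end{equation}

How many such vertex algebras are there? Beccaria, Candu and Gaberdiel \cite{BCG} wrote the most general operator products of low total spin, solved their Jacobi identities by computer, and found no parameter besides $k_+$ and $k_-$. On this evidence they proposed that the \emph{large $\cN=4$ $\cW_\infty$ algebra} forms a two-parameter family, uniquely characterized by the two levels. The statement matters for the duality, because it forces a quantization of the asymptotic symmetry algebra to agree with the coset algebra as soon as the levels agree (cf. \cite{GP}).

Two analogous predictions are by now theorems. Without supersymmetry, the universal two-parameter algebra $\cW_\infty$ was constructed by Linshaw \cite{Lin}, and it led to the trialities of \cite{CL2}. The case $\cN=2$ has recently been settled by Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS} (see also \cite{CKLSS2}). Both proofs solve the Jacobi identities explicitly in low weight and continue by induction. Universal algebras are conjectured in \cite[Section 1]{CKLSS} for all the $\cW$-superalgebras of classical type, and \eqref{eq:typeintro} is one of the types which occur there. Families of matrix-extended $\cW$-superalgebras have been studied in the physics literature by means of cosets and Miura operators \cite{CH,CHR,Rap}. To our knowledge, uniqueness for the type \eqref{eq:typeintro} has only been tested in low weight.

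In the present work we prove the prediction of \cite{BCG}. We construct a simple vertex algebra $\cW(k_+,k_-)$ for every $(k_+,k_-)\in\C^2$, with correlation functions which are polynomial in the levels (Theorem \ref{thm:W}). Outside a countable union of curves, it is freely generated by the large $\cN=4$ algebra and one primary supermultiplet of each integer spin (Theorem \ref{thm:existence}), and it is the only algebra with such generators and levels (Theorem \ref{thm:main}). For all levels satisfying
\begin{equation}\label{eq:nondeg}
k_+k_-(k_++k_-+2)\neq0,
\end{equation}
any simple algebra of this kind which is generated by its fields of weight $3/2$ is isomorphic to $\cW(k_+,k_-)$. We do not determine the exceptional curves and, unlike \cite{CKLSS,Lin}, we do not construct a freely generated model along them.

Uniqueness is deduced from a stronger rigidity statement, Theorem \ref{thm:rigidity}, which assumes neither supersymmetry nor anything about the generators of weight larger than three. Its main hypothesis is that no generator of weight two or three transforms as the product of the two adjoint representations of $\fsl_2\oplus\fsl_2$. The large $\cN=4$ symmetry is then a consequence.

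\subsection*{Outline of the paper}

We work with correlation functions of the eight fields of weight $3/2$, rather than with operator products of infinitely many generators. Up to terms involving only currents, the modes of these fields satisfy four homogeneous relations. In Section \ref{sec:Lie} we show that these relations define a central extension $\fL$ of a subalgebra of the double loop algebra of $\mathfrak{psl}(2|2)$ (Proposition \ref{prop:central}). It follows that $\fL$ is the sum of a subalgebra which kills the vacuum and a subalgebra which kills the dual vacuum (Proposition \ref{prop:split}).

In Section \ref{sec:systems} we deduce that a short list of relations determines all the correlation functions (Proposition \ref{prop:poly}). The cosets \eqref{eq:cosetintro} satisfy these relations on a Zariski dense set of levels, and this yields $\cW(k_+,k_-)$. The idea of proving existence from a dense family of truncations is taken from \cite{Lin}. The main theorems are proved in Section \ref{sec:main}, using the large level limit of cosets as in \cite{CL1}. In Section \ref{sec:appl} we discuss unitary examples and rectangular $\cW$-superalgebras. The calculations in the cosets are collected in Appendix \ref{app}.

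\section{A toroidal Lie superalgebra}\label{sec:Lie}

\subsection{Generators and relations}

The aim of this section is to study a Lie superalgebra which will govern the modes of the fields of weight $3/2$. We start by fixing the notation used throughout the paper.

Let $S_+,S_-$ be two copies of $\C^2$, with basis $v_1,v_2$ and symplectic form $\omega(v_1,v_2)=1$. Let $e_\pm,h_\pm,f_\pm$ be the standard basis of $\s_\pm=\fsl(S_\pm)$, and set
$$
\s=\s_+\oplus\s_-,\qquad M=S_+\otimes S_-.
$$
The form $(\cdot,\cdot)=\omega\otimes\omega$ on $M$ is symmetric. The tensor product of the irreducible modules of dimensions $m$ and $n$ for $\s_+$ and $\s_-$ is said to have \emph{type} $\ty mn$. The \emph{$\s$-weight} of a vector is its pair of eigenvalues for $h_+,h_-$. We identify $\s_\pm=\operatorname{Sym}^2S_\pm$ by $(aa')v=\omega(a,v)a'+\omega(a',v)a$.

Let $C$ be a third symplectic plane, with basis $c_+,c_-$ and $\omega(c_+,c_-)=1$. The Lie superalgebra $\p=\mathfrak{psl}(2|2)$ has even part $\p_{\bar0}=\s$, odd part $\p_{\bar1}=M\otimes C$, and odd bracket
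$$
[a\otimes b\otimes c,\,a'\otimes b'\otimes c']=\omega(c,c')\big(\omega(b,b')\,aa'-\omega(a,a')\,bb'\big).
$$
We write $x^c_{ab}=v_a\otimes v_b\otimes c$, and $x_{ab}^\pm$ when $c=c_\pm$. Then
\begin{equation}\label{eq:pbrackets}
[x^c_{11},x^{c'}_{12}]=2\omega(c,c')e_+,\qquad [x^c_{11},x^{c'}_{21}]=-2\omega(c,c')e_-.
\end{equation}
In this section $p,q,r$ denote Laurent polynomials in a variable $t$.

\begin{definition}\label{def:L}
Consider the free Lie superalgebra on the odd space $\p_{\bar1}\otimes\C[t^{\pm1}]$, whose elements we write as $x[1,p]=x\otimes p$, and set
\begin{align*}
4e_+[2,p]&=\big[x^+_{11}[1,1],x^-_{12}[1,p]\big]-\big[x^+_{12}[1,1],x^-_{11}[1,p]\big],\\
4e_-[2,p]&=\big[x^+_{21}[1,1],x^-_{11}[1,p]\big]-\big[x^+_{11}[1,1],x^-_{21}[1,p]\big].
\end{align*}
We denote by $\fL$ its quotient by the smallest $\s$-stable ideal which imposes
\begin{subequations}\label{eq:L}
\begin{align}
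\big[x[1,pq],y[1,r]\big]&=\big[x[1,p],y[1,qr]\big],\label{eq:L1}\\
\big[x^+_{ab}[1,p],x^+_{a'b'}[1,q]\big]&=\big[x^-_{ab}[1,p],x^-_{a'b'}[1,q]\big]=0,\label{eq:L2}\\
\big[x^+_{11}[1,p],x^-_{11}[1,q]\big]&=0,\label{eq:L3}\\
\big[e_+[2,p],e_-[2,q]\big]&=0.\label{eq:L4}
\end{align}
\end{subequations}
\end{definition}

We have a grading $\fL=\bigoplus_{d\geq1}\fL_d$, with the generators in degree one, and each $\fL_d$ is a direct sum of finite-dimensional $\s$-modules. The assignment $x[1,p]\mapsto x\otimes\sigma p$ defines a surjective $\s$-equivariant homomorphism
$$
\pi\colon\fL\longrightarrow\bigoplus_{d\geq1}\p_{\bar d}\otimes\sigma^d\,\C[t^{\pm1}].
$$
We denote its kernel by $K=\bigoplus K_d$. The construction is symmetric under the exchange of $S_+$ and $S_-$, combined with $c_+\mapsto-c_+$.

\subsection{The central extension}

The next result is in the spirit of the known presentations of toroidal Lie algebras \cite{Enriquez,MRY}. For the central extensions of $\fsl(2|2)$ over an associative algebra, see \cite{ChenSun}.

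\begin{proposition}\label{prop:central}
The Lie algebra $\s$ acts trivially on $K$. Consequently, $K_d=0$ for odd $d$, and $K$ is central in $\fL$.
\end{proposition}

\begin{proof}
For odd $d$ the $\s$-weights of $\fL_d$ are odd, so $\fL_d$ has no invariants. As $[\fL_1,K_d]\subset K_{d+1}$ and $\fL_1$ generates $\fL$, the second assertion follows from the first.

We prove that $K_d$ consists of invariants by induction on $d$. The case $d=1$ is clear. By \eqref{eq:L1}, $\fL_2$ is a quotient of $\operatorname{Sym}^2\p_{\bar1}\otimes\C[t^{\pm1}]$, and
$$
\operatorname{Sym}^2\p_{\bar1}=\ty33^{\oplus3}\oplus\ty31\oplus\ty13\oplus\ty11^{\oplus3}.
$$
The relations \eqref{eq:L2} and \eqref{eq:L3} remove the first summand, which settles $d=2$.

Let $d\geq3$ and assume the statement in lower degree. For $j<d$ and $x\in\p_{\bar j}$, let $x[j,p]\in\fL_j$ be the unique preimage of $x\otimes\sigma^jp$ with no invariant component. For $i+j<d$ we have
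\begin{equation}\label{eq:induction}
\big[x[i,p],y[j,q]\big]-[x,y][i+j,pq]\in K_{i+j},
\end{equation}
and this element vanishes if $x\otimes y$ has no invariant component. We use this freely below. Recall also that $\fL_d=[\fL_1,\fL_{d-1}]$.

\emph{Even $d$.} Only the types $\ty33$, $\ty31$, $\ty13$ and $\ty11$ can occur in $\fL_d$. Let $i,j$ be odd with $i+j=d$, and set $R(p)=[e_+[2,1],e_-[d-2,p]]$. If $j\geq3$, then $x_{11}^{c'}[j,q]=[e_+[2,1],x_{21}^{c'}[j-2,q]]$, and $e_+[2,1]$ commutes with $x^c_{11}[i,p]$. Hence, by \eqref{eq:pbrackets},
\begin{equation}\label{eq:33}
\big[x^c_{11}[i,p],x^{c'}_{11}[j,q]\big]=-2\omega(c,c')R(pq).
\end{equation}
For $d=4$ we have $R=0$ by \eqref{eq:L4}. For $d\geq6$ we can take $i,j\geq3$. The left hand side of \eqref{eq:33} is then symmetric under the exchange of $(c,i,p)$ and $(c',j,q)$, while the right hand side changes sign, so again $R=0$. Taking $i=1$, we conclude that $\fL_d$ has no component of type $\ty33$.

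Consider next $B_{ij}(c,c';p,q)=[x^c_{11}[i,p],x_{12}^{c'}[j,q]]$. For $j\geq3$, the bracket $[x^c_{11}[i,p],x^{c'}_{12}[j-2,q]]$ is a multiple of $e_+[d-2,pq]$. It commutes with $h_-[2,r]$, since their bracket has type $\ty33$. This gives
$$
B_{i+2,j-2}(c,c';pr,q)=B_{ij}(c,c';p,qr).
$$
Therefore $B_{ij}(c,c';p,q)=B(c,c';pq)$ is independent of $i,j$ and depends only on $pq$. Applying $f_-$ to the vanishing bracket \eqref{eq:33}, we see that $B$ is skew-symmetric in $c,c'$. Thus every vector of $\s$-weight $(2,0)$ in $\fL_d$ has the form $B(c_+,c_-;p)$, and its image under $\pi$ is $2e_+\otimes\sigma^dp$. It follows that $K_d$ has no component of type $\ty31$. By symmetry, it has none of type $\ty13$.

\emph{Odd $d$.} The vectors of $\s$-weight $(3,1)$ in $\fL_d$ are spanned by the brackets $[x_{11}^\pm[1,p],e_+[d-1,q]]$. These vanish, because $e_+[d-1,q]$ is a multiple of $[x^\mp_{11}[1,1],x^\pm_{12}[d-2,q]]$ and both entries have zero bracket with $x_{11}^\pm[1,p]$. By symmetry, $\fL_d$ is a sum of copies of $M$. Hence, for even $i$ with $2\leq i\leq d-1$, there are $\s$-equivariant maps $A^\pm_i(p,q)\colon\p_{\bar1}\to\fL_d$ such that
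$$
\big[\xi[i,p],x[d-i,q]\big]=A_i^\pm(p,q)(\xi x),\qquad \xi\in\s_\pm,\quad x\in\p_{\bar1}.
$$
We claim that $A_i^\pm(p,q)=A(pq)$ depends only on $pq$, and not on $i$ or the sign.

If $d=3$, the elements $x^\pm_{12}[1,p]$ and $x_{21}^\pm[1,q]$ anticommute by \eqref{eq:L2}. Letting them act on $x^\mp_{11}[1,r]$ we obtain $A_2^-(qr,p)=A_2^+(pr,q)$, which proves the claim. If $d\geq5$, the elements $e_+[i,p]$ and $e_-[j,q]$ commute for even $i,j\geq2$ with $i+j<d$. Letting them act on $x^c_{22}[d-i-j,r]$ we obtain $A_i^+(p,qr)=A_j^-(q,pr)$. This proves the claim for $i\leq d-3$. The case $i=d-1$ follows from $2e_\pm[d-1,p]=[h_\pm[2,1],e_\pm[d-3,p]]$ and the Jacobi identity.

It remains to consider $[\fL_1,K_{d-1}]$. The space $K_{d-1}$ is spanned by the invariant components $z$ of the brackets $[u,v]$, where $u=x^c_{12}[1,p]$ and $v=x^{c'}_{21}[d-2,q]$. Take $y=x_{11}^{c''}[1,r]$ and expand
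$$
[y,[u,v]]=[[y,u],v]-[u,[y,v]]
$$
using \eqref{eq:induction}. The brackets $[y,u]$ and $[y,v]$ have non-zero $\s$-weight. So the terms other than $[y,z]$ are the images under $A(pqr)$ of the terms of the same identity in $\p$, and $[y,z]=0$. As $z$ is invariant, it commutes with $\fL_1$. We conclude that $\fL_d$ is spanned by the vectors $A(p)(x)$. These are bilinear in $(p,x)$ and map to $x\otimes\sigma^dp$, so $K_d=0$.
\end{proof}

\subsection{Two complementary subalgebras}

Let $\fL^+\subset\fL$ be the subalgebra generated by the $x[1,t^n]$ with $n\geq0$, and $\fL^-$ the subalgebra generated by those with $n\leq1$. The following is the only property of $\fL$ which we will need.

\begin{proposition}\label{prop:split}
One has $\fL=\fL^-+\fL^+$, where the sum is not direct.
\end{proposition}

\begin{proof}
Both subalgebras are $\s$-stable. Considering their images under $\pi$, we see that $x[d,t^n]$ lies in $\fL^+$ for $n\geq0$, and in $\fL^-$ for $n\leq0$. It remains to treat $K_d$ for even $d$. Fix $x,y\in\p_{\bar1}$ and $n\in\Z$, and let $z(m)$ be the invariant component of
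$$
\big[x[1,t^m],y[d-1,t^{n-m}]\big].
$$
Such elements span $K_d$. We claim that $z(m)$ is an affine function of $m$. For $d=2$ it is constant by \eqref{eq:L1}. For $d\geq4$ we may assume that $y=\xi y'$ with $\xi\in\s$. For any $l\in\Z$,
\begin{multline*}
\Big[\xi[2,t^l],\big[x[1,t^m],y'[d-3,t^{n-m-l}]\big]\Big]\\
=\big[(\xi x)[3,t^{m+l}],y'[d-3,t^{n-m-l}]\big]+\big[x[1,t^m],y[d-1,t^{n-m}]\big].
\end{multline*}
Since $K$ is central, the left hand side does not depend on $m$. Hence $z(m)=a(l)-b(m+l)$ for some functions $a,b$, and $z(m+1)-z(m)=a(l-1)-a(l)$ is independent of $m$.

Thus $z(m)$ is a linear combination of $z(0)$ and $z(1)$. These two elements lie in $\fL^+$ if $n\geq1$, and in $\fL^-$ if $n\leq0$.
\end{proof}

\section{Supercurrent systems in vertex algebras}\label{sec:systems}

\subsection{Background on vertex superalgebras}\label{sec:background}

Here we fix our conventions and recall some standard facts. We use the $\lambda$-bracket $[a_\lambda b]=\sum_{n\geq0}\frac{\lambda^n}{n!}a_{(n)}b$ and the product $\no{ab}=a_{(-1)}b$, as in \cite{Kac}. All our vertex algebras are graded by \emph{weight},
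\begin{equation}\label{eq:connected}
V=\bigoplus_{h\in\frac12\Z_{\geq0}}V_h,\qquad V_0=\C\vac,\qquad V_{1/2}=0,
\end{equation}
with $V_h$ of parity $2h$. Ideals are understood to be graded.

Given homogeneous generators of $V$, a \emph{word} $w$ is a monomial in their modes, and its \emph{correlator} $\la w\ra\in\C$ is the component of $w\vac$ in $V_0$. The unique maximal ideal of $V$ consists of the vectors $v$ such that no $wv$ has a component in $V_0$. Hence the simple quotient of $V$ is determined by the correlators. Its dimension in weight $h$ is the rank of the matrix $\la w'w\ra$, where $w$ raises and $w'$ lowers the weight by $h$.

We say that $V$ is a \emph{vertex operator algebra} if the $V_h$ are finite-dimensional and the grading is induced by a conformal vector $L$ with $L_{(2)}V_1=0$. Then $V$ has an invariant bilinear form whose radical is the maximal ideal \cite{KMP1,Li}. If $a\in V_h$ and $L_{(2)}a=0$, the adjoint of $a_{(n)}$ is $a_{(2h-2-n)}$ times a non-zero constant depending only on $h$.

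Let $C_1(V)$ be the span of $\partial V$ and of the products $\no{ab}$ of vectors of positive weight. A set of homogeneous vectors of positive weight generates $V$ strongly if and only if it spans $V_{>0}/C_1(V)$. In this case the ordered monomials in these vectors and their derivatives span $V$ \cite{DSK,KarelLi}. The generators are \emph{free} if the ordered monomials form a basis. By a count of dimensions, free generators project to a basis of $V_{>0}/C_1(V)$.

We turn to the large $\cN=4$ algebra, in the non-linear form of \cite{GS}. Given $k_\pm\in\C$, set
$$
\kappa=k_++k_-+2.
$$
\emph{Currents of level $(k_+,k_-)$} are given by a linear map $\s\to V_1$, omitted from the notation, such that
$$
[\xi_\lambda\xi']=[\xi,\xi']+\lambda\big(k_+\tr_{S_+}(\xi\xi')+k_-\tr_{S_-}(\xi\xi')\big).
$$
Their zero modes make $V$ into an $\s$-module. Set $\Omega_\pm=\no{e_\pm f_\pm}+\no{f_\pm e_\pm}+\frac12\no{h_\pm h_\pm}$ and $\Omega=\Omega_++\Omega_-$. For $u=a\otimes b\in M$ and $u^*=a^*\otimes b^*\in M^*$ define
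\begin{align*}
\nu(u,u^*)&=k_-\,b^*(b)\,(a\otimes a^*)_0+k_+\,a^*(a)\,(b\otimes b^*)_0\in V_1,\\
\mu(u,u^*)&=\no{(a\otimes a^*)_0\,(b\otimes b^*)_0}\in V_2,
\end{align*}
where the subscript denotes the traceless part of an endomorphism, and extend bilinearly. Let $\iota\colon M\to M^*$ be given by $\iota u=(u,\cdot)$.

\begin{definition}\label{def:N4}
Let $\kappa\neq0$. A \emph{large $\cN=4$ structure} of level $(k_+,k_-)$ on a vertex operator algebra $V$ consists of currents of this level and an $\s$-equivariant map $Q\colon M\to V_{3/2}$ such that
\begin{equation}\label{eq:N4}
[Q(u)_\lambda Q(v)]=(u,v)\big(\kappa L-\tfrac12\Omega+k_+k_-\lambda^2\big)+2\mu(u,\iota v)+(\partial+2\lambda)\nu(u,\iota v).
\end{equation}
\end{definition}

Up to the normalization of $Q$, these are the relations in \cite[Section 2.1]{BCG}. A vector $W$ is a \emph{primary singlet} if it is $\s$-invariant and is killed by all the modes of $\s$, $Q$ and $L$ which lower the weight. The \emph{components} of an $\s$-invariant vector $W$ are the vectors
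$$
Q(u_1)_{(0)}\cdots Q(u_j)_{(0)}W,\qquad 0\leq j\leq4,
$$
skew-symmetrized in $u_1,\dots,u_j$. There is one for each element of a basis of $\Lambda M$.

\begin{definition}\label{def:type}
Assume \eqref{eq:nondeg}. A \emph{large $\cN=4$ $\cW_\infty$ algebra} of level $(k_+,k_-)$ is a vertex operator algebra with a large $\cN=4$ structure of this level, which is strongly generated by $\s$, $Q$, $L$ and the components of primary singlets $W^s$ of weight $s=1,2,3,\dots$, with $W^1_{(1)}W^1\neq0$.
\end{definition}

We do not require the generators to be free, and we allow $W^s=0$ for $s\geq2$. We denote by $d_h$ the number of ordered monomials of weight $h$ in generators of type \eqref{eq:typeintro}, so that $\dim V_h\leq d_h$ for any such algebra.

\subsection{Supercurrent systems and their correlators}

We introduce next the relations of our main interest. Given linear maps $G^+$ on $M$ and $G^-$ on $M^*$, we write $G^+_{ab}$ and $G^-_{ab}$ for their values on the basis $v_a\otimes v_b$ and on the dual basis.

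\begin{definition}\label{def:system}
A \emph{weak supercurrent system} of level $(k_+,k_-)$ in $V$ consists of currents of this level, a vector $U\in V_1$, and $\s$-equivariant maps $G^+\colon M\to V_{3/2}$ and $G^-\colon M^*\to V_{3/2}$, such that
\begin{subequations}\label{eq:R}
\begin{gather}
[U_\lambda\s]=0,\qquad [U_\lambda U]=\tfrac12\kappa k_+k_-\lambda,\qquad [U_\lambda G^\pm]=\pm\tfrac12\kappa G^\pm,\label{eq:R0}\\
\begin{gathered}
G^+(u)_{(2)}G^-(u^*)=k_+k_-\,u^*(u)\vac,\\
G^+(u)_{(1)}G^-(u^*)=\nu(u,u^*)+u^*(u)\,U,
\end{gathered}\label{eq:R1}\\
[G^+{}_\lambda G^+]=[G^-{}_\lambda G^-]=0,\label{eq:R2}\\
(G^+_{11})_{(0)}G^-_{22}=\no{e_+e_-}.\label{eq:R3}
\end{gather}
\end{subequations}
Set $\alpha=\frac12\sum_b(G^+_{1b})_{(0)}G^-_{2b}$ and $\beta=\frac12\sum_a(G^+_{a1})_{(0)}G^-_{a2}$. We have a \emph{supercurrent system} if, in addition,
\begin{equation}\label{eq:R4}
[\alpha_\lambda\beta]=\tfrac12\kappa\,\no{\big((\lambda+\partial)e_+\big)e_-}.
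\end{equation}
\end{definition}

By \eqref{eq:connected}, $J_{(n)}G^\pm=0$ for $J\in V_1$ and $n\geq1$. From now on, words are formed with the modes of $\s$, $U$ and $G^\pm$, and the \emph{length} of a word is the number of modes of $G^\pm$ in it.

\begin{proposition}\label{prop:poly}
For each word $w$ there is a polynomial $P_w\in\C[k_+,k_-]$ such that $\la w\ra=P_w(k_+,k_-)$ for every supercurrent system of level $(k_+,k_-)$.
\end{proposition}

\begin{proof}
We argue by induction on the length $d$. A mode $J_{(n)}$ of $\s$ or $U$ can be moved to the right if $n\geq0$, and to the left if $n<0$, where it kills the correlator. The commutators produce words of the same length, with fewer such modes and with polynomial coefficients. This settles the case $d=0$, and reduces the general case to words in the modes of $G^\pm$ only.

We regard these words as elements of the tensor algebra on $\p_{\bar1}\otimes\C[t^{\pm1}]$, via
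$$
(u\otimes c_+)[1,t^n]\longmapsto G^+(u)_{(n)},\qquad (u\otimes c_-)[1,t^n]\longmapsto G^-(\iota u)_{(n)}.
$$
Then $e_+[2,t^n]\mapsto-\frac12\alpha_{(n)}$ and $e_-[2,t^n]\mapsto\frac12\beta_{(n)}$. By the commutator formula, the four relators in \eqref{eq:L} are evaluated by \eqref{eq:R1}, \eqref{eq:R2}, \eqref{eq:R3} and \eqref{eq:R4}, respectively. So each relator $\rho$, and each of its $\s$-translates, acts as a sum of words of length zero with universal polynomial coefficients. On vectors of a given weight only finitely many terms contribute, in a range independent of $V$.

By Proposition \ref{prop:split} and the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of $\fL$ is the product of those of $\fL^-$ and $\fL^+$. Hence a word of length $d\geq1$ is a fixed linear combination of
\begin{enumerate}
\item words which start with a mode $G^\pm_{(n)}$ with $n\leq1$,
\item words which end with a mode $G^\pm_{(n)}$ with $n\geq0$,
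\item expressions $w'\rho w''$ of length $d$.
\end{enumerate}
The first have zero correlator by \eqref{eq:connected}, and the second kill the vacuum. For the third we apply the induction hypothesis.
\end{proof}

Short correlators do not depend on the quartic relation \eqref{eq:R4}.

\begin{lemma}\label{lem:six}
Two weak supercurrent systems of the same level, with $\kappa\neq0$, have the same correlators of length at most six.
\end{lemma}

\begin{proof}
We use induction on the length and remove the currents as before. By \eqref{eq:R0}, a non-zero correlator has as many modes of $G^+$ as of $G^-$. For $n\leq3$, let $D$ be the difference between the two values of
$$
\la G^+(u_1,z_1)\cdots G^+(u_n,z_n)\,G^-(u_1^*,y_1)\cdots G^-(u_n^*,y_n)\ra.
$$
By locality, $D$ is the expansion of a rational function which is skew-symmetric under permutations of the fields. By \eqref{eq:R2} its poles lie on $z_i=y_j$, and by \eqref{eq:R1} and the induction hypothesis they are simple. Hence $D=F/\prod_{i,j}(z_i-y_j)$ for a polynomial $F$.

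Words starting with $G^\pm_{(m)}$, $m\leq1$, have zero correlator, so $D$ decays like the inverse cube of each variable at infinity. Thus $F$ has degree at most $n-3$ in each variable, and $D=0$ for $n\leq2$.

For $n=3$, $F$ is an $\s$-invariant pairing between $\Lambda^3M$ and $\Lambda^3M^*$. These modules are irreducible, so $F$ is a multiple of $\det(u_j^*(u_i))$. Choose $u_1,u_1^*$ as in \eqref{eq:R3}. The residue of $D$ at $z_1=y_1$ then vanishes by the induction hypothesis, whereas the determinant is non-zero for general $u_2,u_3,u_2^*,u_3^*$. Therefore $F=0$.
\end{proof}

\subsection{Supercurrent systems from Wolf spaces}\label{sec:Wolf}

Our next goal is to show that supercurrent systems exist at every level. Fix $N\geq1$ and $k\in\C$. The indices $a,b$ run over $\{1,2\}$, and $i,j$ over $\{3,\dots,N+2\}$. Let $E_{pq}$ be the generators of $V^k(\fgl_{N+2})$, with the level referred to the trace form. Let $\cF$ be generated by fermions of weight $1/2$ with $[\psi_{ib}{}_\lambda\psi^*_{jb'}]=\delta_{ij}\delta_{bb'}$. Set
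\begin{gather*}
B_{bb'}=\sum_i\no{\psi_{ib}\psi^*_{ib'}},\qquad H_{ij}=E_{ij}+\sum_b\no{\psi_{ib}\psi^*_{jb}},\\
\tau_+=\sum_aE_{aa},\qquad\tau_-=\sum_bB_{bb},\qquad\tau_0=\sum_iE_{ii}.
\end{gather*}
The coset $\cC(k,N)$ consists of the vectors of $V^k(\fsl_{N+2})\otimes\cF$ which commute with all the $H_{ij}$. It satisfies \eqref{eq:connected}. It contains the currents $\s_+$ and $\s_-$ given by the traceless parts of $E_{aa'}$ and $B_{bb'}$, as well as
\begin{equation}\label{eq:Wolf}
G^+_{ab}=\sum_iE_{ai}\psi_{ib},\qquad G^-_{ab}=\sum_iE_{ia}\psi^*_{ib},\qquad U=\tfrac N2\tau_+-\tau_0+\tfrac k2\tau_-.
\end{equation}
The $G^\pm$ are the $\s$-translates of the Kazama--Suzuki supercurrents of the Grassmannian of two-planes \cite{KS}. For any supercurrent system, we write
$$
T=\sum_{a,b}(G^+_{ab})_{(0)}G^-_{ab},\qquad\Lambda=T+\Omega-2\partial U.
$$

\begin{lemma}\label{lem:Wolf}
The vectors \eqref{eq:Wolf} form a supercurrent system of level $(k,N)$ in $\cC(k,N)$. If $\kappa\neq0$, then $\Lambda_{(0)}=2\kappa\partial$ on $\cC(k,N)$, the operator $\Lambda_{(1)}$ is $2\kappa$ times the weight, and $\Lambda_{(2)}$ kills the vectors of weight one.
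\end{lemma}

The proof is a direct calculation, given in Appendix \ref{app}.

\begin{theorem}\label{thm:W}
For every $(k_+,k_-)\in\C^2$ there is a unique simple vertex algebra $\cW(k_+,k_-)$ generated by a supercurrent system of level $(k_+,k_-)$. If $\kappa\neq0$, then $L=\Lambda/2\kappa$ is a conformal vector, $L_{(2)}$ kills the vectors of weight one, and $Q(u)=G^+(u)+G^-(\iota u)$ satisfies \eqref{eq:N4}.
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:poly}. For existence, consider the vertex algebra $\bigoplus_h\prod_{(k,N)}\cC(k,N)_h$, where the product is over the pairs with $k+N+2\neq0$. The ring $R=\C[k_+,k_-]$ acts on it by evaluation at $(k,N)$. Let $\mathcal V$ be the $R$-subalgebra generated by the families of vectors $\s,U,G^\pm$. By Proposition \ref{prop:poly} we have $\mathcal V_0=R\vac$, and this is a free $R$-module because the pairs $(k,N)$ are Zariski dense. Hence the specialization of $\mathcal V$ at any point of $\C^2$ satisfies \eqref{eq:connected} and is generated by a supercurrent system. We take its simple quotient.

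The properties of $\Lambda$ in Lemma \ref{lem:Wolf} pass to $\mathcal V$ and to $\cW(k_+,k_-)$. They imply that $L$ is a conformal vector, since $L_{(2)}L=0$ by skew-symmetry. By \eqref{eq:R3} and equivariance, the part of $G^+(u)_{(0)}G^-(\iota v)$ which is symmetric in $u,v$ equals $\mu(u,\iota v)+\frac14(u,v)T$. As $\nu(u,\iota v)$ is skew-symmetric in $u,v$, skew-symmetry of the $\lambda$-bracket gives
\begin{align*}
Q(u)_{(0)}Q(v)&=2\mu(u,\iota v)+(u,v)\big(\tfrac12T-\partial U\big)+\partial\nu(u,\iota v),\\
Q(u)_{(1)}Q(v)&=2\nu(u,\iota v),\qquad Q(u)_{(2)}Q(v)=2k_+k_-(u,v)\vac.
\end{align*}
This is \eqref{eq:N4}.
\end{proof}

\section{The large $\cN=4$ $\cW_\infty$ algebra}\label{sec:main}

\subsection{The large level limit}

To find the generators of $\cW(k_+,k_-)$, we let $k\to\infty$ in $\cC(k,N)$. The method is that of \cite{CL1}, and this particular limit appears in \cite{CHR,GG}.

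Write $k=\varepsilon^{-2}$ and rescale the currents of $\fsl_{N+2}$ by $\varepsilon$. In the resulting monomial basis, the structure constants of $V^k(\fsl_{N+2})\otimes\cF$ are polynomial in $\varepsilon$. At $\varepsilon=0$ the currents become free bosons. We denote by $\phi_{ia}$, $\phi^*_{ia}$ and $\bar\s_+$ the limits of $\varepsilon E_{ia}$, $\varepsilon E_{ai}$ and $\varepsilon\s_+$. The limits of $\varepsilon G^\pm$ are
$$
\bar G^+_{ab}=\sum_i\phi^*_{ia}\psi_{ib},\qquad\bar G^-_{ab}=\sum_i\phi_{ia}\psi^*_{ib}.
$$
Similarly, $\varepsilon Q$ and $L$ have limits $\bar Q$ and $\bar L$, and $\varepsilon^2U$ tends to $\frac12\tau_-$.

Let $\cO_N$ be the tensor product of the Heisenberg algebra on $\bar\s_+$ with the $\mathrm{GL}_N$-invariants of the algebra generated by $\phi,\phi^*,\psi,\psi^*$. Its invariant form is non-degenerate, because $\mathrm{GL}_N$ is reductive, so $\cO_N$ is simple. It contains the $\s$-invariant vectors
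$$
w^s=\sum_{i,b}\no{(\partial^{s-1}\psi_{ib})\psi^*_{ib}},\qquad s\geq1.
$$

\begin{lemma}\label{lem:free}
\hfill
\begin{enumerate}
\item The algebra $\cO_N$ is strongly generated by $\bar\s_+$, $\s_-$, $\bar Q$, $\bar L$ and the components of the $w^s$ with respect to $\bar Q$. For $h\leq N$, the ordered monomials form a basis of $(\cO_N)_h$.
\item The algebra $\cO_N$ is generated by $\bar\s_+$ and $\bar G^\pm$. Each $w^s$ is a linear combination of iterated products of the $\bar G^\pm$ and their derivatives, with coefficients independent of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fB$ be the span of the bilinears $\sum_i\no{(\partial^m\Phi_i)\partial^n\Phi_i^*}$, where $\Phi_i$ is one of $\phi_{ia},\psi_{ib}$ and $\Phi_i^*$ is one of $\phi^*_{ia},\psi^*_{ib}$. By Schur--Weyl duality, the bilinears generate the invariants of the associated graded algebra, with no relations of degree at most $N$. The space $\fB$ is a free $\C[\partial]$-module. Modulo multiples of the vacuum it is closed under the $\lambda$-bracket, with structure constants independent of $N$.

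We grade the Lie superalgebra $\fq=\fB/\partial\fB$ by $d=2(h-1)$, where $h$ is the weight. Its zero modes act on the span of the derivatives of $\psi_{ib}$ and $\phi_{ia}$, for fixed $i$. We write these vectors as $\sigma^{2n}\psi_b=\partial^n\psi_{ib}$ and $\sigma^{2n+1}\phi_a=\partial^n\phi_{ia}$, where $\psi_b,\phi_a$ is a homogeneous basis of $\C^{2|2}$. This identifies
$$
\fq_d=\sigma^d\End(\C^{2|2})_{\bar d}\qquad(d\geq1),
$$
while $\fq_0$ is spanned by $\s_-$ and $w^1$.

Now $\bar G^+_{ab}$ sends $\phi_a$ to $\sigma\psi_b$, and $\bar G^-_{ab}$ sends $\psi_b$ to $\sigma\phi_a$. Hence $\bar Q(u)^2=\frac12(u,u)\sigma^2$, which identifies $\End(\C^{2|2})$ with the Clifford algebra of $M$, and so with $\Lambda M$. The bracket with $\bar Q(u)$ becomes $\sigma$ times the contraction with $u$. The class of $w^s$ is $\frac12\sigma^{2s-2}(1+\gamma)$, where the parity operator $\gamma$ spans $\Lambda^4M$. Therefore the components of $w^s$ of order $j\geq1$ form a basis of $\sigma^{2s-2+j}\Lambda^{4-j}M$. The vectors $\bar Q(u)$ span $\sigma\Lambda^1M$, and $\bar L$ has class $\sigma^2$, up to a term quadratic in $\bar\s_+$. Together with $\s_-$ and the $w^s$, these vectors give a basis of $\fq$. This proves (1).

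For (2), it suffices to show that $\fB$ is generated by the $\bar G^\pm$ under $\partial$ and the $\lambda$-bracket. They span $\fq_1$, which generates all the matrices of positive degree and zero supertrace. By induction on the weight, we obtain the whole odd part of $\fB$. Next, Wick's theorem gives
$$
(\bar G^+_{1b})_{(1)}\sum_i(\partial^n\phi_{i1})\psi^*_{ib'}=(n+1)\sum_i\no{(\partial^n\psi_{ib})\psi^*_{ib'}}.
$$
This yields $\fq_0$ and an element of non-zero supertrace in each even degree, and hence the even part of $\fB$.
\end{proof}

\begin{lemma}\label{lem:dim}
Fix $N$ and $h$. For all but finitely many $k$,
$$
\dim\cW(k,N)_h=\dim\cC(k,N)_h=\dim(\cO_N)_h.
$$
Furthermore, $\dim\cW(k_+,k_-)_h\leq d_h$ for all $(k_+,k_-)\in\C^2$.
\end{lemma}

\begin{proof}
The space $\cC(k,N)_h$ is the common kernel of the operators $(H_{ij})_{(0)}$ and $\varepsilon(H_{ij})_{(n)}$, $n\geq1$, which depend polynomially on $\varepsilon$. At $\varepsilon=0$ the former give the action of $\fgl_N$, and the latter are the annihilation operators of the $N^2$ bosons orthogonal to $\bar\s_+,\phi,\phi^*$. So the kernel at $\varepsilon=0$ is $(\cO_N)_h$, and $\dim\cC(k,N)_h\leq\dim(\cO_N)_h$ for almost all $k$.

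On the other hand, after rescaling, the matrix $P_{w'w}(k,N)$ tends to the matrix of correlators of $\cO_N$. The latter has rank $\dim(\cO_N)_h$, by Lemma \ref{lem:free}(2) and simplicity. Hence $\dim\cW(k,N)_h\geq\dim(\cO_N)_h$ for almost all $k$. As $\cW(k,N)$ is a subquotient of $\cC(k,N)$, the first statement follows.

By Lemma \ref{lem:free}(1), $\dim(\cO_N)_h\leq d_h$. So the minors of size $d_h+1$ of the matrix $P_{w'w}$ vanish on a Zariski dense set, and therefore identically.
\end{proof}

\subsection{Existence}

By Theorem \ref{thm:W} and Lemma \ref{lem:dim}, for $\kappa\neq0$ the algebra $\cW(k_+,k_-)$ is a vertex operator algebra with a large $\cN=4$ structure. We can now prove our first main result.

\begin{theorem}\label{thm:existence}
There is a countable union of algebraic curves $\Sigma\subset\C^2$ such that, for $(k_+,k_-)\notin\Sigma$, the algebra $\cW(k_+,k_-)$ is a large $\cN=4$ $\cW_\infty$ algebra whose generators are free. In particular, $\dim\cW(k_+,k_-)_h=d_h$ for all $h$.
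\end{theorem}

\begin{proof}
We include in $\Sigma$ the three lines where \eqref{eq:nondeg} fails. Set $\tilde W^1=2U/k_+$. For $s\geq2$, take the expression for $w^s$ in Lemma \ref{lem:free}(2), replace $\bar G^\pm$ by $k_+^{-1/2}G^\pm$, and let $\tilde W^s$ be the $\s$-invariant component of the result. Each term has an even number of factors $G^\pm$, so the coefficients are polynomial in $k_+^{-1}$. At the level $(k,N)$, the vector $\tilde W^s$ tends to $w^s$ as $k\to\infty$.

Consider the ordered monomials of weight $h$ in $\s$, $Q$, $L$ and the components of the $\tilde W^s$. By Proposition \ref{prop:poly}, their Gram determinant for the invariant form is a rational function of $(k_+,k_-)$. By Lemma \ref{lem:free}(1), it does not vanish at $(k,N)$ for $N\geq h$ and $k$ large. We add its zeros to $\Sigma$. By Lemma \ref{lem:dim}, outside $\Sigma$ these generators of $V=\cW(k_+,k_-)$ are free.

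It remains to make the $\tilde W^s$ primary. The vector $W^1=U$ is a primary singlet, and $U_{(1)}U\neq0$. For $s\geq2$, set
$$
D_s=C_1(V)_s+\sum_{u\in M}Q(u)_{(0)}V_{s-1/2}.
$$
By \eqref{eq:N4}, the operators $Q(u)_{(0)}$ anticommute on $V_{>0}/C_1(V)$, and $L\in D_2$. Hence $D_s$ is the span of the ordered monomials of weight $s$ other than $\tilde W^s$.

The same description holds for the analogous subspace of $\cO_N$, if $N\geq s$. The free field algebra is unitary, with an antilinear involution which exchanges $\bar G^+_{ab}$ and $\bar G^-_{ab}$ up to a common sign. This involution preserves the span of the $\bar Q(u)$, and hence the subspace $D_s$ of $\cO_N$. So the invariant form is non-degenerate on that subspace. After enlarging $\Sigma$ by the zeros of the corresponding Gram determinants, it is non-degenerate on $D_s\subset V$ for every $s$.

Let $W^s$ be the projection of $\tilde W^s$ to the orthogonal complement of $D_s$. It is $\s$-invariant. It is primary, because $D_s$ contains the weight $s$ part of the image of every mode of $\s$, $Q$ or $L$ which raises the weight. Modulo $C_1(V)$, the difference $W^s-\tilde W^s$ is a multiple of $L$ for $s=2$, and of the top component of $\tilde W^{s-2}$ for $s\geq3$. These are killed by the $Q(u)_{(0)}$ modulo $C_1(V)$. Hence $\s$, $Q$, $L$ and the components of the $W^s$ still span $V_{>0}/C_1(V)$, and they are free because $\dim V_h=d_h$.
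\end{proof}

\subsection{Uniqueness}

We show next that the relations of a supercurrent system are forced by the spectrum in low weight.

\begin{theorem}\label{thm:rigidity}
Let $V$ be a simple vertex operator algebra such that
\begin{enumerate}
\item[(a)] $V_1=\s\oplus\C J$ as a Lie algebra, with $J$ central, and $V_{3/2}\cong M\oplus M$ as an $\s$-module,
\item[(b)] $J_{(0)}$ is non-zero on $V_{3/2}$ and nilpotent on $V_2$,
\item[(c)] $V/C_1(V)$ has no component of type $\ty33$ in weights $2$ and $3$.
\end{enumerate}
Then the level $(k_+,k_-)$ of $\s$ satisfies \eqref{eq:nondeg}, and $V_1\oplus V_{3/2}$ is spanned by a supercurrent system. Consequently, the simple quotient of the subalgebra generated by $V_{3/2}$ is $\cW(k_+,k_-)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the quadratic relations.} The invariant form is non-degenerate, so $k_\pm\neq0$. The pairing $G_{(2)}G'$ on $V_{3/2}=M\otimes\C^2$ is the product of $(\cdot,\cdot)$ and a non-degenerate symmetric form on $\C^2$. The operator $J_{(0)}$ acts on $\C^2$ by a non-zero skew-symmetric matrix, which has two isotropic eigenlines with opposite non-zero eigenvalues. They define equivariant maps $G^\pm$, which we normalize by the first equation in \eqref{eq:R1}. By (b), $J_{(0)}$ has no non-zero eigenvalue on $V_0$, $V_1$ or $V_2$, and this gives \eqref{eq:R2}.

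For any $X\in V_1$ we have
$$
X_{(1)}\big(G^+(u)_{(1)}G^-(u^*)\big)=\big(X_{(0)}G^+(u)\big)_{(2)}G^-(u^*).
$$
This yields the second equation in \eqref{eq:R1}, where $U$ is a non-zero multiple of $J$. It also shows that $U_{(1)}U=qk_+k_-\vac$, where $q\neq0$ is defined by $U_{(0)}G^\pm=\pm qG^\pm$. By (c), $(G^+_{11})_{(0)}G^-_{22}$ is a multiple of $\no{e_+e_-}$. The operator $(f_+)_{(1)}(f_-)_{(1)}$ sends both vectors to $k_+k_-\vac$, so \eqref{eq:R3} holds.

To find $q$, we use that $(G^+_{22})_{(1)}$ and $(G^+_{11})_{(0)}$ anticommute. We have
\begin{align*}
(G^+_{22})_{(1)}(G^+_{11})_{(0)}G^-_{22}&=(G^+_{22})_{(1)}\no{e_+e_-}=-(G^+_{12})_{(0)}e_-=G^+_{11},\\
(G^+_{11})_{(0)}(G^+_{22})_{(1)}G^-_{22}&=(G^+_{11})_{(0)}\big(U-\tfrac{k_-}2h_+-\tfrac{k_+}2h_-\big)=\big(\tfrac{k_++k_-}2-q\big)G^+_{11}.
\end{align*}
Hence $q=\frac12\kappa$. This proves \eqref{eq:nondeg} and \eqref{eq:R0}, so we have a weak supercurrent system.

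\emph{Step 2: the quartic relation.} The vectors $\alpha$ and $\beta$ have types $\ty31$ and $\ty13$, and are killed by $U_{(0)}$. So $\alpha_{(n)}\beta$ has type $\ty33$, and it vanishes for $n\geq2$. We have to prove the vanishing of
$$
z_0=\alpha_{(0)}\beta-\tfrac12\kappa\no{(\partial e_+)e_-}\in V_3,\qquad z_1=\alpha_{(1)}\beta-\tfrac12\kappa\no{e_+e_-}\in V_2.
$$
These vectors are given by combinations of words of length at most four, which kill the vacuum of $\cW(k_+,k_-)$. By Lemma \ref{lem:six},
\begin{equation}\label{eq:orthogonal}
\text{$z_0$ and $z_1$ are orthogonal to $w\vac$ for all words $w$ of length at most two.}
\end{equation}
Let $Z\subset V_2$ be the sum of $\partial V_1$ and the component of type $\ty33$. The invariant form is non-degenerate on $Z$, and by (c) this space is spanned by words of length zero applied to $\vac$. As $z_1\in Z$, we obtain $z_1=0$.

For $X\in V_1$ we have
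$$
X_{(1)}(\alpha_{(0)}\beta)=(X_{(0)}\alpha)_{(1)}\beta+(X_{(1)}\alpha)_{(0)}\beta+\alpha_{(0)}(X_{(1)}\beta).
$$
The first term has type $\ty33$. Since this type does not occur in $V_1$, we have $X_{(1)}\alpha\in\s_+\oplus\C U$ and $X_{(1)}\beta\in\s_-\oplus\C U$. So the second term vanishes, and the third lies in $\partial V_1$ by skew-symmetry. The vector $X_{(1)}\no{(\partial e_+)e_-}$ also lies in $Z$. Thus $X_{(1)}z_0\in Z$, and \eqref{eq:orthogonal} implies that $X_{(1)}z_0=0$.

Finally, $C_1(V)_3$ is spanned by the spaces $X_{(-1)}V_2$, $G^\pm_{(-1)}V_{3/2}$ and $\partial V_2$. We have just seen that $z_0$ is orthogonal to the first. It is orthogonal to the other two by \eqref{eq:orthogonal}, since only the part of $\partial V_2$ of type $\ty33$ can pair with it. By (c), $z_0$ is orthogonal to the whole component of $V_3$ of type $\ty33$, which contains it. Therefore $z_0=0$.

The last assertion follows from Theorem \ref{thm:W}, as $V_{3/2}$ generates $V_1$ by \eqref{eq:R1}.
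\end{proof}

\begin{remark}
If $U$ is rescaled so that its eigenvalues on $V_{3/2}$ are $\pm i$, the identity $q=\frac12\kappa$ says that its norm is $-2k_+k_-/\kappa$. This agrees with the constant $n_1$ found in \cite[(3.17)]{BCG}.
\end{remark}

We are ready to complete the proof of the prediction of Beccaria, Candu and Gaberdiel.

\begin{theorem}\label{thm:main}
Let $V$ be a large $\cN=4$ $\cW_\infty$ algebra of level $(k_+,k_-)$.
\begin{enumerate}
\item If $(k_+,k_-)\notin\Sigma$, then $V\cong\cW(k_+,k_-)$. In particular, $V$ is simple, its generators are free, and it is generated by $V_{3/2}$.
\item At any level satisfying \eqref{eq:nondeg}, if $V$ is generated by $V_{3/2}$, then its simple quotient is isomorphic to $\cW(k_+,k_-)$.
\end{enumerate}
The isomorphisms can be chosen to preserve the large $\cN=4$ structures.
\end{theorem}

\begin{proof}
We check that the simple quotient $\bar V$ of $V$ satisfies the hypotheses of Theorem \ref{thm:rigidity}, with $J=W^1$. Condition (c) holds because $\Lambda M$ has no component of type $\ty33$. The invariant form is non-degenerate on $V_1=\s\oplus\C J$ by assumption.

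The space $V_{3/2}$ is spanned by the vectors $Q(u)$ and $Q'(u)=Q(u)_{(0)}J=-J_{(0)}Q(u)$. As $J$ is a primary singlet, \eqref{eq:N4} gives
$$
Q(u)_{(2)}Q'(v)=0,\qquad Q(u)_{(1)}Q'(v)=\kappa(u,v)J.
$$
Applying $J_{(1)}$ to the second identity, we find $Q'(u)_{(2)}Q'(v)=-\kappa(u,v)J_{(1)}J$. Hence the form is non-degenerate on $V_{3/2}\cong M\oplus M$. This proves (a) and the first half of (b).

The operator $J_{(0)}$ kills $C_1(\bar V)_2+\C L$. The quotient of $\bar V_2$ by this subspace contains each type at most once, since it is spanned by $W^2$ and the components of order two of $W^1$. On the other hand, $J_{(0)}$ is skew-symmetric, so its generalized eigenspaces in $\bar V_2$ for opposite eigenvalues are isomorphic $\s$-modules. Therefore it has no non-zero eigenvalue on $\bar V_2$, and (b) holds.

By Theorem \ref{thm:rigidity}, the subalgebra $V'\subset\bar V$ generated by $\bar V_{3/2}$ has simple quotient $\cW(k_+,k_-)$. This proves (2). If $(k_+,k_-)\notin\Sigma$, Theorem \ref{thm:existence} gives
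$$
d_h=\dim\cW(k_+,k_-)_h\leq\dim V'_h\leq\dim\bar V_h\leq\dim V_h\leq d_h,
$$
which proves (1).

Lastly, in $\bar V$ we have $Q(u)=aG^+(u)+bG^-(\iota u)$ for some constants $a,b$, and $ab=1$ by \eqref{eq:N4} and \eqref{eq:R1}. Replacing $G^\pm$ by $a^{\pm1}G^\pm$ preserves the relations of a supercurrent system, so we may assume that $a=b=1$.
\end{proof}

\section{Applications to truncations}\label{sec:appl}

Two kinds of truncations of the large $\cN=4$ $\cW_\infty$ algebra are discussed in \cite[Section 3.4]{BCG}, related to cosets and to finite-dimensional higher spin algebras. We consider them in turn.

\subsection{Wolf space cosets and level-rank duality}

The first kind occurs when one of the levels is a positive integer.

\begin{proposition}\label{prop:cosets}
One has $\cW(k_+,k_-)\cong\cW(k_-,k_+)$ for all levels. For $N\geq1$ and $k$ outside a countable set, $\cW(k,N)\cong\cC(k,N)$. For positive integers $k$ and $N$, the algebra $\cW(k,N)$ is the subalgebra of $L_k(\fsl_{N+2})\otimes\cF$ generated by \eqref{eq:Wolf}, and it is unitary.
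\end{proposition}

\begin{proof}
By skew-symmetry, \eqref{eq:R4} is equivalent to $[\beta_\lambda\alpha]=\frac12\kappa\no{((\lambda+\partial)e_-)e_+}$. So Definition \ref{def:system} is invariant under the exchange of $(S_+,k_+)$ and $(S_-,k_-)$, and the first statement follows from Theorem \ref{thm:W}. The second follows from Lemma \ref{lem:dim}.

For the third, the simple affine algebra $L_k(\fsl_{N+2})$ and $\cF$ are unitary, and the span of the modes of the supercurrent system is closed under adjoints. Hence the subalgebra which the system generates is unitary and simple, and Theorem \ref{thm:W} applies.
\end{proof}

\subsection{Rectangular $\cW$-superalgebras}

For the second kind, Theorem \ref{thm:rigidity} applies without any knowledge of the operator products beyond weight one. Let $n\geq1$, and let $f\in\mathfrak g=\fsl(2n+2|2n)$ be an even nilpotent element with Jordan blocks $(n+1,n+1\,|\,n,n)$. Consider the $\cW$-superalgebra $\cW^\ell(\mathfrak g,f)$ with its Dynkin grading, where the level $\ell$ refers to the supertrace form (cf. \cite{CH}).

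\begin{proposition}\label{prop:rect}
For all but finitely many $\ell$, the subalgebra of $\cW^\ell(\mathfrak g,f)$ generated by the fields of weight $3/2$ has simple quotient
$$
\cW\big((n+1)\ell+2n,\,-n(\ell+2)\big).
$$
In particular, this quotient has a large $\cN=4$ structure.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.1]{KW}, $\cW^\ell(\mathfrak g,f)$ has one free generator of weight $j+1$ for each $\fsl_2$-summand of $\mathfrak g$ of spin $j$. The defining representation of $\mathfrak g$ is the sum of $S_+\otimes\C^{n+1}$ and $S_-\otimes\C^n$, with opposite parities. So the generators of weight one form $\s\oplus\C J$, and those of weight $3/2$ form $M\oplus M$, with non-zero eigenvalues for $J$. The generators of integer weight are killed by $J$ and have types $\ty11$, $\ty31$ and $\ty13$.

By \cite[Theorem 2.1]{KW} the currents are primary, and their level is the form
$$
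\ell\operatorname{str}+\tfrac12(b_{\mathfrak g}-b_0-b_{1/2}),
$$
where $b_{\mathfrak g}$ and $b_j$ are the supertrace forms of the adjoint action on $\mathfrak g$ and on its graded piece $\mathfrak g_j$. In units of the trace form, $(\operatorname{str},b_{\mathfrak g},b_0,b_{1/2})$ equals $(n+1,4n+4,4n+4,-4n)$ on $\s_+$, and $(-n,-4n,4n,-4n)$ on $\s_-$. This gives the stated levels.

The algebra is simple for generic $\ell$ \cite[Theorem 3.6]{CL2}. So, for all but finitely many $\ell$, its invariant form is non-degenerate in weights $1$ and $3/2$. For these levels, its simple quotient satisfies the hypotheses of Theorem \ref{thm:rigidity}.
\end{proof}

\appendix
\section{Identities in the Wolf space cosets}\label{app}

In this appendix we prove Lemma \ref{lem:Wolf}, with the notation of Section \ref{sec:Wolf}. Repeated indices are summed and all products are normally ordered.

\subsection{The quadratic relations}

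It is immediate that $\s$, $U$ and $G^\pm$ commute with the $H_{ij}$, that $\s$ has level $(k,N)$, and that \eqref{eq:R0} and \eqref{eq:R2} hold. We multiply the expansions
\begin{align*}
E_{ai}(z)E_{ja'}(y)&=\frac{k\delta_{ij}\delta_{aa'}}{(z-y)^2}+\frac{(\delta_{ij}E_{aa'}-\delta_{aa'}E_{ji})(y)}{z-y}+\no{E_{ai}(z)E_{ja'}(y)},\\
\psi_{ib}(z)\psi^*_{jb'}(y)&=\frac{\delta_{ij}\delta_{bb'}}{z-y}+\no{\psi_{ib}(z)\psi^*_{jb'}(y)},
\end{align*}
and obtain
\begin{equation}\label{eq:GG}
\begin{split}
[G^+_{ab}{}_\lambda G^-_{a'b'}]={}&\tfrac12\lambda^2kN\delta_{aa'}\delta_{bb'}+\lambda\big(N\delta_{bb'}E_{aa'}+k\delta_{aa'}B_{bb'}-\delta_{aa'}\delta_{bb'}\tau_0\big)\\
&+\delta_{bb'}X_{aa'}+E_{aa'}B_{bb'}+\delta_{aa'}Y_{bb'},
\end{split}
\end{equation}
where
$$
X_{aa'}=E_{ai}E_{ia'},\qquad Y_{bb'}=k(\partial\psi_{ib})\psi^*_{ib'}-E_{ji}\psi_{ib}\psi^*_{jb'}.
$$
This gives \eqref{eq:R1} and \eqref{eq:R3}.

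\subsection{The quartic relation}

By \eqref{eq:GG}, $\alpha=X_{12}+\frac12e_+\tau_-$ and $\beta=Y_{12}+\frac12\tau_+e_-$. The non-commutative Wick formula gives
$$
[E_{ji}{}_\lambda X_{12}]=-\lambda\delta_{ij}e_+,\qquad[\tau_+{}_\lambda X_{12}]=\lambda Ne_+,\qquad[\tau_-{}_\lambda Y_{12}]=\lambda ke_-.
$$
Set $\Theta=((\lambda+\partial)e_+)e_-$. The vector $X_{12}$ commutes with the fermions, $e_+$ commutes with $Y_{12}$ and $\tau_+$, and $e_-$ commutes with $\tau_-$. Using skew-symmetry, we deduce that
\begin{gather*}
[X_{12}{}_\lambda Y_{12}]=\Theta,\qquad[X_{12}{}_\lambda(\tau_+e_-)]=N\Theta,\\
[(e_+\tau_-)_\lambda Y_{12}]=k\Theta,\qquad[(e_+\tau_-)_\lambda(\tau_+e_-)]=0.
\end{gather*}
Hence $[\alpha_\lambda\beta]=(1+\frac N2+\frac k2)\Theta$, which is \eqref{eq:R4}.

\subsection{The conformal vector}

Let $L_\cF$ be the conformal vector of $\cF$, and $F_{ij}=\psi_{ib}\psi^*_{jb}$. With $p,q$ running from $1$ to $N+2$, we have
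\begin{align*}
E_{pq}E_{qp}&=\Omega_++\tfrac12\tau_+^2+E_{ij}E_{ji}+2X_{aa}+\partial(2\tau_0-N\tau_+),\\
H_{ij}H_{ji}&=E_{ij}E_{ji}+2E_{ji}F_{ij}+F_{ij}F_{ji},\\
Y_{bb}&=kL_\cF+\tfrac k2\partial\tau_--E_{ji}F_{ij},\\
2(N+2)L_\cF&=F_{ij}F_{ji}+\Omega_-+\tfrac12\tau_-^2.
\end{align*}
The last identity is the Sugawara formula for the conformal embedding of $\fsl_N\oplus\fsl_2\oplus\fgl_1$ in $\cF$. By \eqref{eq:GG}, $T=2X_{aa}+\tau_+\tau_-+2Y_{bb}$, and therefore
$$
\Lambda=\big(E_{pq}E_{qp}+2\kappa L_\cF\big)-H_{ij}H_{ji}-\tfrac12(\tau_+-\tau_-)^2.
$$
Now $\tau_+-\tau_-=E_{pp}-H_{ii}$, and $E_{pp}$ commutes with $\fsl_{N+2}$. So the last two terms commute with $\cC(k,N)$. By the Sugawara construction, the non-negative modes of the first term act on $V^k(\fsl_{N+2})\otimes\cF$ as $2\kappa$ times those of its conformal vector, for which all vectors of weight one in $\cC(k,N)$ are primary. This completes the proof of Lemma \ref{lem:Wolf}.

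\begin{thebibliography}{99}

\bibitem{BCG} M. Beccaria, C. Candu and M. R. Gaberdiel, \emph{The large $\cN=4$ superconformal $\cW_\infty$ algebra}, JHEP \textbf{06} (2014) 117, arXiv:1404.1694.

\bibitem{ChenSun} H. Chen and J. Sun, \emph{Universal central extensions of $sl_{m|n}$ over $\Z/2\Z$-graded algebras}, arXiv:1311.7079.

\bibitem{CH} T. Creutzig and Y. Hikida, \emph{Rectangular W-(super)algebras and their representations}, Phys. Rev. D \textbf{100} (2019) 086008, arXiv:1906.05868.

\bibitem{CHR} T. Creutzig, Y. Hikida and P. B. R\o nne, \emph{Extended higher spin holography and Grassmannian models}, JHEP \textbf{11} (2013) 038, arXiv:1306.0466.

\bibitem{CKLSS} T. Creutzig, V. Kovalchuk, A. R. Linshaw, A. Song and U. R. Suh, \emph{Universal $2$-parameter $\cN=2$ supersymmetric $\cW_\infty$-algebra}, arXiv:2604.20750.

\bibitem{CKLSS2} \bysame, \emph{$D_4$-ality of $\cN=2$ $\cW$-superalgebras}, arXiv:2612.08865.

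\bibitem{CL1} T. Creutzig and A. R. Linshaw, \emph{Cosets of affine vertex algebras inside larger structures}, J. Algebra \textbf{517} (2019) 396--438.

\bibitem{CL2} \bysame, \emph{Trialities of $\cW$-algebras}, Camb. J. Math. \textbf{10} (2022) 69--194.

\bibitem{DSK} A. De Sole and V. G. Kac, \emph{Freely generated vertex algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. \textbf{254} (2005) 659--694.

\bibitem{Enriquez} B. Enriquez, \emph{PBW and duality theorems for quantum groups and quantum current algebras}, J. Lie Theory \textbf{13} (2003) 21--64.

\bibitem{GG} M. R. Gaberdiel and R. Gopakumar, \emph{Large $\cN=4$ holography}, JHEP \textbf{09} (2013) 036, arXiv:1305.4181.

\bibitem{GP} M. R. Gaberdiel and C. Peng, \emph{The symmetry of large $\cN=4$ holography}, JHEP \textbf{05} (2014) 152, arXiv:1403.2396.

\bibitem{GS} P. Goddard and A. Schwimmer, \emph{Factoring out free fermions and superconformal algebras}, Phys. Lett. B \textbf{214} (1988) 209--214.

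\bibitem{Kac} V. G. Kac, \emph{Vertex algebras for beginners}, second edition, University Lecture Series \textbf{10}, Amer. Math. Soc., 1998.

\bibitem{KMP1} V. G. Kac, P. M\"oseneder Frajria and P. Papi, \emph{Invariant Hermitian forms on vertex algebras}, Commun. Contemp. Math. \textbf{24} (2022) 2150059.

\bibitem{KMP2} \bysame, \emph{Extremal unitary representations of big $N=4$ superconformal algebra}, arXiv:2507.10130.

\bibitem{KW} V. G. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004) 400--458.

\bibitem{KarelLi} M. Karel and H. Li, \emph{Certain generating subspaces for vertex operator algebras}, J. Algebra \textbf{217} (1999) 393--421.

\bibitem{KS} Y. Kazama and H. Suzuki, \emph{New $N=2$ superconformal field theories and superstring compactification}, Nucl. Phys. B \textbf{321} (1989) 232--268.

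\bibitem{Li} H. Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra \textbf{96} (1994) 279--297.

\bibitem{Lin} A. R. Linshaw, \emph{Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$}, Compos. Math. \textbf{157} (2021) 12--82.

\bibitem{MRY} R. V. Moody, S. E. Rao and T. Yokonuma, \emph{Toroidal Lie algebras and vertex representations}, Geom. Dedicata \textbf{35} (1990) 283--307.

\bibitem{Rap} M. Rap\v c\'ak, \emph{On extensions of $\widehat{\fgl(m|n)}$ Kac--Moody algebras and Calabi--Yau singularities}, JHEP \textbf{01} (2020) 042.

\bibitem{ST} A. Sevrin and G. Theodoridis, \emph{$N=4$ superconformal coset theories}, Nucl. Phys. B \textbf{332} (1990) 380--390.

\bibitem{STVP} A. Sevrin, W. Troost and A. Van Proeyen, \emph{Superconformal algebras in two dimensions with $N=4$}, Phys. Lett. B \textbf{208} (1988) 447--450.

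\bibitem{VP} A. Van Proeyen, \emph{Realisations of $N=4$ superconformal algebras on Wolf spaces}, Class. Quantum Grav. \textbf{6} (1989) 1501--1508.

\end{thebibliography}
\end{document}
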